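\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\g}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\tm}{\theta_{\min}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\rule{3pt}{6pt}\medskip}

\begin{document}
\title{Distance-regular graphs of arbitrary diameter having smallest eigenvalue at most $-\alpha k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper concerns the non-bipartite distance-regular graphs whose valency $k$ and smallest eigenvalue $\tm$ satisfy $\tm\le-\alpha k$, for a given $\alpha>0$ (see Section 2 and \cite{bcn,DKT} for notation). Koolen and Qiao \cite[Theorem 1.1]{KQ}, see also \cite{QK}, proved that only finitely many coconnected graphs of this kind have a given diameter $D\ge2$. When $D$ is free there are infinite families:
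\begin{enumerate}
\item the odd polygons, the Odd graphs and the folded $(2D+1)$-cubes;
\item the Hamming graphs $H(D,q)$ with $q\ge3$, and the Doob graphs;
\item the non-bipartite dual polar graphs;
\item the Hermitian forms graphs.
\end{enumerate}
We remove the restriction on the diameter, for every $\alpha$. Put $[i]=1+b+\dots+b^{i-1}$. Recall that a graph has \emph{classical parameters} $(D,b,\alpha',\beta)$ if $c_i=[i](1+\alpha'[i-1])$ and $b_i=([D]-[i])(\beta-\alpha'[i])$.

\begin{theorem}\label{main}
Let $0<\alpha<1$. With finitely many exceptions, every coconnected non-bipartite distance-regular graph $\g$ with diameter $D\ge2$ and $\tm\le-\alpha k$ satisfies one of the following:
\begin{enumerate}
\item $\g$ is an odd polygon, an Odd graph, a folded $(2D+1)$-cube, a Hamming graph or a Doob graph;
\item $\g$ has classical parameters $(D,b,0,\beta)$, where $b,\beta\ge2$ are integers and $\beta^2$ is a power of $b$;
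\item $\g$ has classical parameters with $b\le-2$;
\item for an integer $b\le-2$ with $|b|^3\le1/\alpha$ and all $0\le i\le D$,
\[c_i=b^{i-1}[i],\qquad b_i=-b^{i+1}[D-i]\,(b^{D+1}+b^{i+1}-1).\]
\end{enumerate}
In particular, if $\alpha>1/8$, then all but finitely many of these graphs are $Q$-polynomial.
\end{theorem}

{\bf Remarks.} (i) Cases 2 and 3 describe intersection arrays. A graph in case 2 is a dual polar graph if it has no induced $K_{1,1,2}$ \cite[Thm 9.4.4]{bcn}. A graph in case 3 with $D\ge4$, $a_1\ne0$ and $c_2>1$ is a Hermitian dual polar graph or a Hermitian forms graph \cite{W,ADDM}.

(ii) We have not been able to decide whether case 4 occurs for large $D$. For $b=-2$ and $D=2$ the formula gives the array $\{22,20;1,2\}$ of the Berlekamp--van Lint--Seidel graph. For $b=-2$ and $D=3$ it gives $\{78,76,56;1,2,12\}$, whose multiplicities are integers. Our proof gives no explicit bound on the exceptions.

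(iii) By the Hoffman bound, the theorem applies with $\alpha=1/(\chi-1)$ to the coconnected distance-regular graphs with any given chromatic number $\chi\ge3$.
\medskip

Earlier work for unbounded diameter concerns $\alpha\ge1/2$. Qiao and Koolen conjectured a list for $\alpha=1/2$ and large $D$, and confirmed it when $a_1=1$ and $c_2\ge3$ \cite{KQ2,QK2}. (The Hermitian forms graphs over $\mathbb F_4$ have to be added to that list.) Qiao, Jing and Koolen \cite{QJK} showed that the odd girth is large when $\alpha$ is close to $1$.

The argument of \cite{KQ} bounds the valency by $(2/\alpha)^{O(D^2)}$. We also obtain the true rate of growth in $D$.

\begin{theorem}\label{val}
For $0<\alpha<1$ there is a constant $M(\alpha)$ such that every coconnected non-bipartite distance-regular graph with $D\ge2$ and $\tm\le-\alpha k$ has $k\le M(\alpha)\,\alpha^{-2D}$.
\end{theorem}
If $q=1/\alpha$ is a prime power, this is sharp up to the constant, since $^2A_{2D-1}(q)$ has $k=q(q^{2D}-1)/(q^2-1)$ and $\tm=-k/q$.

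Section 2 collects the tools. In Section 3 we use the Krein conditions to show that the differences $c_{i+1}-c_i$ are, in the limit, the moments of a positive measure. Section 4 treats at most linear growth of $c_i$, and Sections 5 and 6 treat exponential growth. The theorems are deduced in Section 7, and Section 8 lists open problems.

\section{Preliminaries and definitions}
Let $\g$ be distance-regular with intersection numbers $a_i,b_i,c_i$, and let $k_i=|\g_i(x)|$. Put $\ka_i=a_i+c_i=k-b_i$. Both $c_i$ and $\ka_i$ are non-decreasing. For $d(x,y)=i$ the sets
\[C(x,y)=\g(x)\cap\g_{i-1}(y),\qquad N(x,y)=\{z\in\g(x): d(z,y)\le i\}\]
have $c_i$ and $\ka_i$ elements. Let $L$ be the matrix with $(Lf)_i=c_if_{i-1}+a_if_i+b_if_{i+1}$, and let $P=L/k$. We write $\Delta f_i=f_{i+1}-f_i$.

For an eigenvalue $\theta$ we write $\la=\theta/k$, $m(\theta)$ for the multiplicity and $u=u(\theta)$ for the standard sequence. Thus $Lu=\theta u$, $u_0=1$, and $u_i$ is a polynomial in $\theta$ of degree $i$ with leading coefficient $1/(b_0\cdots b_{i-1})$. There are unit vectors $\hat x$ with $\langle\hat x,\hat y\rangle=u_{d(x,y)}$. The signs of $u(\tm)$ alternate, and cliques have at most $1-k/\tm$ vertices. With $|\g|$ the number of vertices,
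\begin{equation}\label{orth}
m(\theta)\sum_ik_iu_i(\theta)^2=|\g|=k_j\sum_{\theta'}m(\theta')u_j(\theta')^2 .
\end{equation}

Let $w$ be an entrywise product of standard sequences. By the Krein conditions, $w=\sum_\theta\mu_w(\theta)u(\theta)$ for a probability measure $\mu_w$ on the eigenvalues. For every polynomial $f$,
\begin{equation}\label{mom}
\int f(\theta/k)\,u_i(\theta)\,d\mu_w(\theta)=(f(P)w)_i .
\end{equation}
We have $\mu_{u(\theta)^2}(k)=1/m(\theta)$. The condition $\mu_{u(\theta)u(\theta')}(\theta'')\ne0$ is symmetric in $\theta,\theta',\theta''$, and by the absolute bound it implies $m(\theta'')\le m(\theta)m(\theta')$. For all this see \cite[Chapters 2 and 4]{bcn}.

\begin{lemma}[{\cite[proof of Thm 1.1]{QJK}}]\label{dbl}
If $c_i>1$ and $c_i\ge\delta k$, then $D\le4i/\delta^2$.
\end{lemma}

A \emph{covering} is a surjective graph homomorphism that is bijective on each neighbourhood. We need only the following weak forms of two known characterizations.

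\begin{theorem}\label{loc}
Let $k\ge3$ and $D\ge6$.

{\rm (i) (Koolen \cite{K92})} If $a_1=\dots=a_4=0$, $c_2=1$ and $c_3=c_4=2$, then $\g$ is an Odd graph or a doubled Odd graph.

{\rm (ii) (Rif\`a and Huguet \cite{RH}, Nomura \cite{N}, and Koolen \cite{K95} for $a_1=2$)} If $c_i=i$ and $a_i=ia_1$ for $i\le5$, then $\g$ is covered by a Hamming graph or a Doob graph with the same $k$ and $a_1$.
\end{theorem}

\begin{theorem}[Bugeaud, Corvaja and Zannier \cite{BCZ}]\label{gcd}
If the integers $g,h\ge2$ are multiplicatively independent, then $\log\gcd(g^n-1,h^n-1)=o(n)$.
\end{theorem}

The next lemma is the argument of \cite[Section 3]{KQ} with a different threshold.

\begin{lemma}\label{mult}
Let $\theta\le-\delta k<0$ be an eigenvalue and $v_i=(-1)^iu_i$. If $c_i\le\delta^2k/4$ for all $i<j$, then $b_iv_{i+1}\ge\delta kv_i/2$ and $v_{i+1}\ge(\delta/2)^{i+1}$ for all $i<j$. Moreover, $m(\theta)\le\frac43(2/\delta)^{2D}$.
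\end{lemma}
\pf The first claim follows by induction from $b_iv_{i+1}=(|\theta|+a_i)v_i-c_iv_{i-1}$. Take $j\le D$ maximal. For $i>j$ we have $k_i\le k_j(2/\delta)^{2(i-j)}$. So $k_i\le(2/\delta)^{2i}k_lu_l^2$ for all $i$, where $l=\min\{i,j\}$. Sum over $i$ and use (\ref{orth}).\epf

\section{Sequences of graphs}
In Sections 3--6 we consider an infinite sequence of pairwise non-isomorphic coconnected non-bipartite distance-regular graphs with $k\ge3$, $D\ge2$ and $\tm\le-\alpha k$. Then $D\to\infty$ by \cite[Theorem 1.1]{KQ}. Also $k\to\infty$, since each valency at least three occurs for only finitely many distance-regular graphs \cite{BDKM}.

To avoid repeatedly passing to subsequences, we fix a non-principal ultrafilter on the sequence and write $\g$ for the general member. An eigenvalue or an index may be chosen separately in each member. A statement \emph{holds} if it holds for almost all members, and limits, $O$ and $o$ are taken along the ultrafilter. A quantity is \emph{fixed} if it does not depend on the member; so a bounded integer is fixed. The letters $M$ and $\delta$ denote fixed positive numbers which may change from line to line. The \emph{limit} of an eigenvalue $\theta$ is $\lim\theta/k$, and $S\subseteq[-1,1]$ is the set of all such limits.

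For $\emptyset\ne Z\subseteq\g(x)$ put $\zeta_Z=|Z|^{-1}\sum_{z\in Z}\hat z-\la\hat x$. Then
\begin{equation}\label{zeta}
\|\zeta_Z\|^2=\frac1{|Z|^2}\sum_{z,z'\in Z}u_{d(z,z')}-\la^2,\qquad u_2-\la^2=\frac{(\la-1)(\ka_1\la+1)}{b_1}.
\end{equation}

\begin{lemma}
$a_1=O(1)$.
\end{lemma}
\pf Suppose $a_1\to\infty$. Take $\theta=\tm$, an edge $xy$ and $Z=\g(x)\cap\g(y)$. Then $\langle\zeta_Z,\hat y\rangle=\la-\la^2$. As $u_1<0<u_2$, (\ref{zeta}) gives $\alpha^2\le1/a_1+4\ka_1/b_1$, so $a_1\ge\delta k$. Cliques are bounded, so by Ramsey's theorem $\g(x)$ contains a coclique of fixed size $n>2/\delta$. Counting its neighbours in $\g(x)$ gives $k\ge na_1-\binom n2c_2$. Now Lemma \ref{dbl} bounds $D$, a contradiction.\epf

\begin{lemma}\label{prod}
{\rm (i)} If $w=u(\theta)^ju(\theta')$ with $j\ge1$, then the support of $\mu_w$ contains some $\theta''$ with $\theta''/k=\la^j\la'+O(\sqrt{j/k})$.

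{\rm (ii)} If $-1\in S$, then $S=[-1,1]$.
\end{lemma}
\pf By (\ref{mom}), under $\mu_w$ the variable $\theta''/k$ has mean $w_1$ and variance $w_2-w_1^2+O(1/k)$. So (i) follows from (\ref{zeta}). In (ii) the clique bound gives $a_1=0$, so $0<u_2\le\la^2$ for $\theta=\tm$. Hence the variance for $w=u^j$ is $O(1/k)$ uniformly in $j$. Since $\la\to-1$ and $\la\ne-1$, we can make $\la^j$ tend to any point of $[-1,1]$.\epf

Thus $S$ is closed under multiplication, and contains elements of $(-1,0)$ and arbitrarily small positive elements. If $\theta$ has non-zero limit and $\ka_i=o(k)$, then induction on the recurrence gives, uniformly in $j$,
\begin{equation}\label{ratio}
u_{j+1}/u_j=\la+O(\ka_j/k)\qquad(j\le i).
\end{equation}

\begin{lemma}\label{grow}
There are $M,\delta$ such that $\ka_i\le M^i\le\sqrt k$ for all $i\le\delta\log k$. In particular, $c_i$ and $a_i$ are fixed when $i$ is fixed.
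\end{lemma}
\pf Take $\theta$ with limit $t\in(0,1)$. Suppose $\ka_{i-1}\le\sqrt k$, so that $i\le D$, and let $d(x,y)=i$. By (\ref{ratio}), $u_{i-1}>u_i\ge(t/2)^i$. If $Z$ is $C(x,y)$ or $N(x,y)\setminus C(x,y)$ and is non-empty, then $\langle\zeta_Z,\hat y\rangle\ge(1-\la)u_i$, while $\|\zeta_Z\|^2=O(1/|Z|)$ by (\ref{zeta}). So $\ka_i\le M^i$, and the lemma follows by induction.\epf

Let $\theta,\theta'$ have non-zero limits, $w=uu'$, $\ka_i=o(k)$, and
\[h_j=(1-\la)(1-\la')\big(a_j+(1+1/\la)(1+1/\la')c_j\big).\]
From (\ref{ratio}) we obtain, for $j\le i$ and $j<i$ respectively,
\begin{align}
k((P-\la\la')w)_j&=\sum_lL_{jl}(u_l-\la u_j)(u'_l-\la'u'_j)=w_j\big(h_j+O(\ka_j^2/k)\big),\label{cov}\\
k((P-\la\la')^2w)_j&=w_j\big(\la\la'\Delta h_j+O(\ka_{j+1}^2/k)\big).\label{cov2}
\end{align}
Note that (\ref{ratio})--(\ref{cov2}) use only the recurrence.

\begin{prop}\label{meas}
There are a probability measure $\gamma$ with compact support $\Omega\subset\mathbb R$ and a signed measure $\eta$ with $|\eta|\le M\gamma$ such that, for all fixed $j\ge0$,
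\[\Delta c_j=\int q^j\,d\gamma(q),\qquad\Delta a_j=\int q^j\,d\eta(q).\]
If $\theta$ has sufficiently small limit $t>0$, $q\in\Omega$, and $U$ is a fixed neighbourhood of $t^2q$, then $\mu_{u(\theta)^2}(kU)\ge\delta/k$.
\end{prop}
\pf Let $\theta,\theta'$ have limits $t,t'$ with $0<|t|,|t'|<1$. In the variable $x=\theta''/k$, the positive measures $k(x-\la\la')^2\mu_{uu'}$ on $[-1,1]$ converge weakly, because by (\ref{mom}) and (\ref{cov2}) their $j$-th moments tend to
\[(tt')^{j+1}(1-t)(1-t')\big(\Delta a_j+(1+1/t)(1+1/t')\Delta c_j\big).\]
Substitute $x=tt'q$. Using two positive values of $t=t'$, we find compactly supported signed measures $\gamma,\eta$ with the required moments. Such measures are determined by their moments, so the limit measure is always a positive multiple of $tt'(\eta+(1+1/t)(1+1/t')\gamma)$. Letting $t=t'\downarrow0$ gives $\gamma\ge0$. Taking $t=t'>0$ gives $\eta\ge-M\gamma$, and $t'<0<t$ gives $\eta\le M\gamma$. So for small $t=t'>0$ the limit measure has support $\Omega$.\epf

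Put $Q=\max\{|q|:q\in\Omega\}$.

\section{The case $Q\le1$}
Here the integers $\Delta c_{2j}$ are non-increasing, hence eventually constant. So $\int q^{2j}(1-q^2)\,d\gamma=0$ for large $j$, and $\Omega\subseteq\{0,\pm1\}$. As $\Delta c_1,\Delta c_2\in\{0,1\}$, the measure $\gamma$ is uniform on $\{0\}$, $\{1\}$ or $\{\pm1\}$. Accordingly, one of the following holds for all fixed $i\ge1$:
\[\text{(T) } c_i=1,\ a_i=a_1;\qquad\text{(H) } c_i=i,\ a_i=ia_1;\qquad\text{(O) } c_i=\lceil i/2\rceil,\ a_{i+2}=a_i+a_2.\]

\begin{prop}\label{odd}
In case {\rm (O)}, $\g$ is an Odd graph.
\end{prop}
\pf By Theorem \ref{loc}(i) it suffices to show $a_1=a_2=0$. As $c_2=1$, each $\g(x)$ is a disjoint union of cliques of size $\ka_1$, which we call lines. Let $\ell(x,y)$ be the one containing $y$. For a geodesic $xyz$ put $R(x,z)=N(x,z)\setminus\ell(x,y)$, a set of size $a_2-a_1$.

\medskip\noindent{\bf Claim 1.} $a_2=a_1$.

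A geodesic $x_0x_1x_2x_3$ forms a hexagon with the unique other geodesic $x_3x_4x_5x_0$. Here $x_3\in N(x_2,x_5)$. Therefore:
\begin{itemize}
\item[$(*)$] the proportion of geodesics for which $x_5$ lies in a bounded set determined by $x_0,x_1,x_2$ is $O(1/k)$.
\end{itemize}
Call the geodesic good if $\ell(x_0,x_5)\cap N(x_0,x_2)=\emptyset$. Then $x_5x_0x_1x_2$ is a geodesic with the same hexagon. Relabelling hexagons is injective, so by $(*)$, for all but a proportion $O(1/k)$ of the geodesics, all twelve paths of length three in the hexagon are good geodesics. Consider such a hexagon. Since $\ka_3=\ka_2+\ka_1$,
\[R(x_0,x_2)=N(x_0,x_3)\setminus(\ell(x_0,x_1)\cup\ell(x_0,x_5))=R(x_0,x_4),\]
and likewise $R(x_4,x_0)=R(x_4,x_2)$. Suppose $w\in R(x_0,x_2)$. Then $d(w,x_4)=2$; let $z$ be the common neighbour of $w$ and $x_4$. The vertices $w,x_5$ are non-adjacent and their only common neighbour is $x_0$, so $z\notin\ell(x_4,x_5)$. Hence $z\in R(x_4,x_0)=R(x_4,x_2)$. It follows that $z\in N(w,x_2)$ and $x_4\in N(z,x_0)$. So $x_4$, and with it $x_5$, lies in a bounded set determined by $x_0,x_2$. This contradicts $(*)$.

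\medskip\noindent{\bf Claim 2.} $a_1=0$.

Now $N(x,z)$ is a line whenever $d(x,z)=2$. In the hexagon of any geodesic, $x_1\sim x_5$ would give $x_4\in N(x_3,x_1)$, so $x_4\sim x_2$, contradicting $c_2=1$. Thus $N(x,z)$ is the union of the two different lines meeting $C(x,z)$ whenever $d(x,z)=3$.

Let $d(x,y)=4$. As $c_3=c_4$, we have $C(x,y)=C(x,z)=\{p,p'\}$ for both $z\in C(y,x)$, so $p\not\sim p'$ and $d(p,z)=2$. Suppose $w$ is adjacent to $x$ and $p$. Then $d(w,y)=4$, and in the same way $C(w,y)=C(w,z)=\{p,w'\}$ for both $z$, with $p\not\sim w'$. As $w'\notin\ell(w,x)=N(w,p')$, we have $d(p',w')=3$. Each of the two vertices of $C(p',y)$ is adjacent to some $z\in C(y,x)$, and so lies in $N(p',w')$. Together with $x$ they form a coclique of size three in the union of two lines, which is impossible.\epf

In cases (T) and (H), define the \emph{model array} by $\tilde c_i=1$, respectively $\tilde c_i=i$, and $\tilde\ka_i=\ka_1\tilde c_i$, for all $i\ge1$. Let $e\le D$ be maximal such that $(c_i,\ka_i)=(\tilde c_i,\tilde\ka_i)$ for $1\le i\le e$. Then $e\to\infty$.

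\begin{lemma}\label{jump}
Suppose that $e<D$ and that $c_{e+1}-\tilde c_{e+1}$ and $\ka_{e+1}-\tilde\ka_{e+1}$ are non-negative, with sum $J$. In case {\rm (T)}, $J=o(1)$. In case {\rm (H)}, if $e=O(\sqrt k)$, then $J=O(1)$.
\end{lemma}
\pf Take $\theta$ with limit in $(0,1)$ and $w=u^2$. Put $X=u_e-\la u_{e+1}$ and $Y=(1-\la)u_{e+1}$. By (\ref{ratio}), $Y$ and $X-Y$ are at least $\delta u_{e+1}>0$. Write $c,\ka$ for $c_{e+1},\ka_{e+1}$. The recurrence at $e+1$ shows that $\ka<k$ and, with the first equality in (\ref{cov}), that
\[k((P-\la^2)w)_{e+1}=c(X^2-Y^2)+\ka Y^2+\frac{(c(X-Y)+\ka Y)^2}{k-\ka}.\]
This exceeds its value for the model array by at least $\delta Jw_{e+1}$.

Write $e=2r+j$ with $j\in\{1,2\}$, and let $f(x)=(1-x^j)(x-\la^2)^2$. Then $k(f(P)w)_i$ equals its model value for $i<2r$, and is smaller by at least $\delta Jw_{2r}$ for $i=2r$. By (\ref{cov2}) the model values are $O(w_i)$, and in case (T) the one for $i=2r$ is $O(w_{2r}/k)$.

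Let $\pi_i$ be the probability that independent uniform vertices $y,z\in\g_r(x)$ have distance $i$. Then $u_r(\theta')^2=\sum_i\pi_iu_i(\theta')$ for every eigenvalue $\theta'$. As $f\ge0$ on $[-1,1]$, (\ref{mom}) gives
\begin{equation}\label{pos}
\sum_i\pi_i(f(P)w)_i\ge0 .
\end{equation}
Generate $z$ by $r$ uniformly random steps away from $x$. Call a step bad if it does not increase the distance to $y$. Given the past, this has probability at most $p=\ka_e/b_e$. If $B$ steps are bad, then $d(y,z)\ge2r-2B$, so $w_{d(y,z)}\le M^Bw_{2r}$.

In case (H), $pr=O(1)$. So $\pi_{2r}\ge(1-p)^r\ge\delta$ and $\sum_i\pi_iw_i\le(1+Mp)^rw_{2r}=O(w_{2r})$.

In case (T), after a good step to $z'$ the sets $N(z',x)$ and $N(z',y)$ are the same clique, so all later steps are good. Hence $B\ge l$ has probability at most $p^l$, where $p=O(1/k)$. So $\pi_{2r}\to1$ and $\sum_{i<2r}\pi_iw_i=O(w_{2r}/k)$.

In both cases (\ref{pos}) gives the result.\epf

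\begin{prop}\label{ham}
Case {\rm (T)} does not occur. In case {\rm (H)}, $\g$ is a Hamming graph, a Doob graph or a folded $(2D+1)$-cube.
\end{prop}
\pf In case (T) we have $b_e>0$, so $e<D$ and $J\ge1$, contrary to Lemma \ref{jump}.

In case (H), let $H\to\g$ be a covering as in Theorem \ref{loc}(ii), where $H$ has diameter $n=k/\ka_1$. Suppose it is not an isomorphism. Let $d$ be the least distance between distinct vertices of a fibre, attained by $o,o'$ in the fibre $Z$, and put $h=\lfloor d/2\rfloor$. The distance from $z\in H$ to $Z$ is the distance between the images of $z$ and $o$, and equals $d(z,o)$ if $d(z,o)\le h$. So $e\ge h-1$. Take $z$ between $o$ and $o'$ with $d(o,z)=h$. The $d-h$ vertices of $C(z,o')$ have distance $h+1$ from $o$ and distance $d-h-1$ from $Z$. Thus $\ka_h\ge\tilde\ka_h+h$ and $c_h\ge h$, with $c_h>h$ if $d=2h$. Hence $e=h-1<D$ and $J\ge h\to\infty$.

By distance-regularity these inequalities apply at every $z$ with $d(o,z)=h$. They show that $z$ is within distance $d-h$ of $Z\setminus\{o\}$. So every such $z$ lies on a geodesic from $o$ to a vertex of $Z$ at distance $d$.

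Fix $z_0$ with $d(o,z_0)=h-2$. Call its neighbours at distance $h-1$ from $o$ \emph{points}. Call $C(z_0,o'')$ a \emph{block} if $o''\in Z$, $d(o,o'')=d$ and $z_0$ lies between $o$ and $o''$. A block consists of $d-h+2\ge h+2$ points, at most two from each Cartesian factor of $H$. By the previous paragraph, two points from different factors lie in a common block. If $o'',o'''$ have blocks $B,B'$, then $d(o'',o''')\le|B|+|B'|-2|B\cap B'|$, as one checks in each complete or Shrikhande factor. So distinct blocks share at most two points.

Suppose that a point lies outside a block $B$. Joining it to the points of $B$, we see that it lies on at least $l=\lceil h/2\rceil$ blocks. Hence $k\ge l(h+1)-\binom l2\ge3h^2/8$, and Lemma \ref{jump} gives $J=O(1)$, a contradiction. So one block contains all points, that is, $(n-h+2)\ka_1=d-h+2$. As $d\le n$, we get $\ka_1=1$ and $d=n$. All fibres have the same size, so $\g$ is the folded $n$-cube, and $n$ is odd.\epf

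\section{The case $Q>1$: the standard sequences}
In this section and the next we assume $Q>1$.

\begin{lemma}\label{log}
$D=O(\log k)$.
\end{lemma}
\pf Suppose $D/\log k\to\infty$. Fix $Q'\in(1,Q)$ and let $i=2\lceil\log k/\log Q'\rceil$. By Lemma \ref{dbl}, $c_{2i}=o(k)$.

We first show $a_i=o(k)$. Fix $\delta>0$. For all $\theta\le-\delta k$, Lemma \ref{mult} gives
\[k_{2i}u_{2i}^2\ge k_i(\delta/2)^{2i}\big(\delta^2k/(4c_{2i})\big)^i .\]
By (\ref{orth}), these eigenvalues have total multiplicity $o(|\g|/k_i)$. The projection $E$ onto the sum of their eigenspaces has constant diagonal, so its principal submatrix on $\g_i(x)$ has trace $o(1)$. If $A$ is the adjacency matrix, then $A+\delta kI+kE$ is positive semidefinite. So the graph induced on $\g_i(x)$ has smallest eigenvalue at least $-\delta k-o(k)$. Summing $\langle\hat y,\hat z\rangle=\tm/k$ over its edges shows that this eigenvalue is at most $-\alpha a_i$. As $\delta$ is arbitrary, $a_i=o(k)$.

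Now take $\theta$ with small limit $t>0$ and $w=u^2$. By (\ref{cov}), $(Pw)_j\le(t^2+o(1))w_j$ for $j\le i$, so $(P^iw)_0\le(t^2+o(1))^i$. But (\ref{mom}) and Proposition \ref{meas} give $(P^iw)_0\ge\delta k^{-1}(t^2Q')^i\ge\delta(t^2\sqrt{Q'})^i$, a contradiction.\epf

Let $\Theta$ be the set of eigenvalues with $m(\theta)=k^{O(1)}$, and $\Sigma$ the set of their limits. By Lemmas \ref{mult} and \ref{log}, $\tm\in\Theta$. By Lemma \ref{prod} and the absolute bound, $\Sigma$ is closed under multiplication. Let $G\le\mathbb R^*$ be generated by $\Sigma\setminus\{0\}$. We call the absolute values of its elements \emph{levels}.

\begin{lemma}\label{cyc}
We have $-1\notin S$. The levels form an infinite cyclic group, and $\Sigma$ contains all elements of $G$ of sufficiently small level.
\end{lemma}
\pf Let $\theta$ have limit $t\in(0,1)$, and let $\theta'_1,\dots,\theta'_n$ have non-zero limits in distinct cosets of $\langle t\rangle$. The numbers $\la^j\la'_l$ with $j\ge1$ and $\la^j\ge k^{-1/4}$ differ pairwise by at least $\delta k^{-1/4}$. By Lemma \ref{prod}(i) they give distinct eigenvalues, so Lemma \ref{log} bounds $n$. Hence $-1\notin S$ by Lemma \ref{prod}(ii), and we may take $t=(\lim\tm/k)^2\in\Sigma$. The image of $\Sigma\setminus\{0\}$ in $\mathbb R^*/\langle t\rangle$ is a finite semigroup, hence equals $G/\langle t\rangle$. The lemma follows.\epf

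Let $\mathbb F$ be the field of complex sequences modulo the ultrafilter. It is algebraically closed, and $k\in\mathbb F$ is transcendental over the subfield $\mathbb C$ of fixed numbers.

\begin{lemma}\label{rec}
Let $\theta\in\Theta$. There is a fixed $n$ such that $\mu_{u(\theta)u(\theta')}$ has at most $n$ atoms for every eigenvalue $\theta'$. For large fixed $i$, the elements $u_i(\theta)\in\mathbb F$ satisfy a linear recurrence with constant coefficients in $\mathbb F$.
\end{lemma}
\pf By Lemma \ref{grow} and (\ref{ratio}) there is $j\ge\delta\log k$ such that $k_j\ge k^{j/3}$ and $|u_i(\tm)|<1$ for $1\le i\le2j$. For a high power $w$ of $u(\tm)$, the matrix $(w_{d(y,z)})$ is non-singular on $\g_j(x)$. So the support of $\mu_w$ contains an eigenvalue of multiplicity at least $k^{j/3}/(D+1)$.

Choose $M$ with $m(\theta),m(\tm)\le k^M$, and let $B_l$ be the set of $\theta'$ with $k^{Ml}\le m(\theta')<k^{M(l+1)}$. By the absolute bound, each factor $u(\tm)$ raises the largest multiplicity in the support by a factor at most $k^M$. So $B_l\ne\emptyset$ for $0\le l\le\delta\log k$. Since $D=O(\log k)$, there is a fixed $n$ such that $B_{l-1}\cup B_l\cup B_{l+1}$ has at most $n$ elements for half of these $l$. For $\theta'\in B_l$ this union contains the support of $\mu_{u(\theta)u(\theta')}$, by the absolute bound and symmetry. So the first claim holds for unboundedly many $\theta'$.

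The $j$-th moment of $\mu_{u(\theta)u(\theta')}$ is
\begin{equation}\label{H}
H_j(\theta')=\sum_i(L^j)_{0i}\,u_i(\theta)u_i(\theta')=u_j(\theta)\,\theta'^j+\text{lower powers of }\theta'.
\end{equation}
For fixed $N\ge n$ the polynomial $\det(H_{j+l}(\theta'))_{0\le j,l\le N}$ has bounded degree and unboundedly many zeros, so it vanishes identically. This proves the first claim. Its coefficient of $\theta'^{N(N+1)}$ is $\det(u_{j+l}(\theta))_{0\le j,l\le N}$. So the second claim follows from Kronecker's theorem on Hankel determinants.\epf

By Proposition \ref{meas} and Lemma \ref{rec}, $\Omega$ is finite and $t^2\Omega\subseteq\Sigma$ for small positive $t\in\Sigma$. In particular $\Omega\setminus\{0\}\subset G$. As the moments of $\gamma$ are integers, $\Omega$ is a set of algebraic integers closed under conjugation (Fatou's lemma on rational power series). As the odd moments are non-negative, $\gamma(Q)\ge\gamma(-Q)$, so $Q\in\Omega$.

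An \emph{exponential polynomial} is a finite sum $\sum_\rho p_\rho(i)\rho^i$ with \emph{bases} $\rho\in\mathbb F^*$ and non-zero polynomials $p_\rho$ over $\mathbb F$. It is determined by its values at large fixed $i$. There are real exponential polynomials $c,\ka$, with bases in $\Omega\cup\{1\}$, such that $c_i=c(i)$ and $\ka_i=\ka(i)$ for fixed $i\ge1$. Write their parts with bases $\pm Q$ as $C_iQ^i$ and $K_iQ^i$, where $C_i,K_i$ depend only on the parity of $i$. Then
\[K_i\ge C_i=\frac{\gamma(Q)}{Q-1}-(-1)^i\frac{\gamma(-Q)}{Q+1}>0 .\]
Define operators on exponential polynomials by $Tf(i)=f(i+1)$ and
\begin{align*}
\cL f(i)&=kf(i+1)-c(i)\Delta f(i-1)-\ka(i)\Delta f(i),\\
Vf(i)&=-Q^i\big(C_i\Delta f(i-1)+K_i\Delta f(i)\big).
\end{align*}
Put $s=\sqrt{K_0K_1/(C_0C_1)}\ge1$. The kernel of $V$ is spanned by $1$ and one combination of $(\pm1/s)^i$.

For $\theta\in\Theta$, Lemma \ref{rec} gives an exponential polynomial $F^\theta$ with $F^\theta(i)=u_i(\theta)$ for large fixed $i$. Then $\cL F^\theta=\theta F^\theta$. Running the recurrence backwards gives $F^\theta(i)=u_i(\theta)$ for all fixed $i\ge0$.

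\begin{lemma}\label{bases}
The bases of $F^\theta$ are fixed real numbers in $[-1,1]$ and include the limit of $\theta$. Every $q\in\Omega$ satisfies $|q|\ge1$ and $q\ne1$.
\end{lemma}
\pf The part of $F^\theta$ with bases in one coset $\rho_0G$ is again an eigenfunction of $\cL$. The sum of its terms with $|\rho/\rho_0|$ maximal is killed by $V$. So all bases lie in $\pm G\cup\pm G/s$ and in $[-1,1]$. Thus $F^\theta$ satisfies a fixed real recurrence whose characteristic roots are its bases. If $\theta$ has limit $t$, then $u_i(\theta)\to t^i$, so $t$ is one of these roots. Hence $0\notin\Sigma$, and so $0\notin\Omega$.

Suppose $q\in\Omega$ and $|q|<1$. Some automorphism $\sigma$ of $\mathbb C$ has $|\sigma q|>1$. By Lemma \ref{cyc}, $|\sigma\rho|\to\infty$ as $\rho\to0$ in $\pm G\cup\pm G/s$. Now $\sigma$ acts termwise on $\mathbb F$, preserves $\Theta$, and maps the bases of $F^\theta$ to those of $F^{\sigma\theta}$. So the bases of all $F^\theta$ are bounded away from $0$. This is absurd, as $\Sigma$ has arbitrarily small elements.

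Suppose $1\in\Omega$, so that $c(i)$ contains the term $\gamma(1)i$. In $\cL F^\theta=\theta F^\theta$, take the bases of least absolute value and then the highest power of $i$. We find that one of these bases $\rho$ satisfies $(1-\rho)(\gamma(1)/\rho+\gamma(1)+\eta(1))=0$. Again the bases are bounded away from $0$, a contradiction.\epf

In particular $c(0)=\ka(0)=0$. If $c^{[q]},\ka^{[q]}$ are the coefficients of $q^i$ in $c,\ka$, then
\begin{equation}\label{act}
\cL\rho^i=k\rho\cdot\rho^i+\sum_{q\in\Omega\cup\{1\}}\omega_q(\rho)(q\rho)^i,\qquad\omega_q(\rho)=(1-\rho)\big(c^{[q]}/\rho+\ka^{[q]}\big).
\end{equation}
For $q\in\Omega$ we have $c^{[q]}\ne0$, so $\omega_q$ has at most one zero other than $1$. Let $\cL_0$ consist of $kT$ and the terms of $\cL$ with $q=\pm1$.

For a level $\tau$, let $W_\tau$ be the $\mathbb F$-span of the $\rho^i$ with $\rho\in G$ and $|\rho|=\tau$. Put $\cR=\bigoplus_\tau W_\tau$ and $\cB=\bigoplus_{\tau\le1}W_\tau$. The \emph{bottom} and \emph{top} of an element of $\cR$ are its non-zero components of least and greatest level. The operator $\cL_0$ preserves levels, and the other terms of $\cL$ raise them.

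\begin{lemma}\label{Ft}
Each $t\in\Sigma$ is the limit of exactly one $\theta_t\in\Theta$. A non-zero multiple $F_t$ of $F^{\theta_t}$ lies in $\cB$ and has bottom level $|t|$, and for fixed $l\ge0$ its component of level $|t|Q^l$ is
\begin{equation}\label{asc}
k^{-l}\big(((t-T)^{-1}V)^l\,t^i+o(1)\big).
\end{equation}
\end{lemma}
\pf Let $\theta\in\Theta$ have limit $t$. Consider the finite-dimensional space spanned by the $i^j\rho^i$, with $j$ bounded and $\rho$ of given absolute value in a given coset of $G$. On it, $(\cL_0-\theta)/k\to T-t$. So $\cL_0-\theta$ is invertible unless $t$ is one of these $\rho$. In that case its kernel has dimension at most one, and a spanning vector can be scaled to tend to $t^i$. The nilpotent operator $T^2-t^2$ commutes with $\cL_0$, so it kills this vector, which therefore lies in $W_{|t|}$.

In each coset the lowest part of $F^\theta$ is killed by $\cL_0-\theta$. So only the coset $G$ occurs, and the bottom is as stated. The higher components are found successively by inverting $\cL_0-\theta$. By induction they lie in $\cR$, those of level above $|t|Q^{l-1}$ are $O(k^{-l})$, and (\ref{asc}) holds. Finally, $\theta$ is an eigenvalue of $\cL_0$ on $W_{|t|}$, and only one of these has limit $t$.\epf

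We take $F_1=1$. Let $\cA$ be the span of the $F_t$. It is $\cL$-invariant, and it is an algebra by Lemma \ref{rec} and the absolute bound. By Lemmas \ref{cyc} and \ref{Ft} it has finite codimension in $\cB$. The bottom of an element of $\cA$ is a combination of bottoms of the $F_t$ of that level.

\begin{lemma}\label{cond}
$W_\tau\subseteq\cA$ for every level $\tau<Q/s$.
\end{lemma}
\pf It suffices to prove this for small $\tau$. Indeed, for $\tau<Q/s$ the map $V:W_{\tau/Q}\to W_\tau$ is bijective and agrees with $\cL$ modulo lower levels, so induction does the rest.

Let $X=\rho^i$ with $\rho\in G\cap(0,1)$. Then $\cB$ is a free $\mathbb F[X]$-module of finite rank, and $\cR=\cB[X^{-1}]$. The kernel of the action of $\cA$ on $\cB/\cA$ is an ideal of $\cB$ of finite codimension. So $p\cB\subseteq\cA$ for some non-zero $p\in\mathbb F[X]$. The space $\mathcal J=p\cR+(\cA\cap X^n\cB)$ is independent of $n$ for large $n$. It suffices to show $\mathcal J=\cR$, for then $X^n\cB\subseteq\cA+(p\cR\cap X^n\cB)\subseteq\cA$ for large $n$.

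Put $p'=(Tp)(T^{-1}p)$. As $X$ is invertible on the finite-dimensional space $\cR/p'\cR$, we have $\cR=p'\cR+X^n\cB$. Hence $\mathcal J=pp'\cR+(\cA\cap X^n\cB)$ for all large $n$. Since $\cL(pp'\cR)\subseteq p\cR$ and $\cL$ does not raise levels by more than a factor $Q$, it follows that $\cL\mathcal J\subseteq\mathcal J$.

View $\cR$ as the ring of regular functions on the group of characters $G\to\mathbb F^*$, written additively, where the integer $i$ is the character $\rho\mapsto\rho^i$. Then
\begin{equation}\label{chi}
\cL f(\chi)=c(\chi)f(\chi-1)+(\ka(\chi)-c(\chi))f(\chi)+(k-\ka(\chi))f(\chi+1).
\end{equation}
A functional vanishing on $\mathcal J$ factors through $\cR/p\cR$, so it is a finite sum of functionals supported at single characters. Suppose $\mathcal J\ne\cR$. Among the finitely many characters which occur in this way, let $\chi$ and $\chi+j$ be the first and the last in one coset of $\mathbb Z$. Composing a functional with $\cL$ cannot create a component at $\chi-1$ or $\chi+j+1$. So $c(\chi)=0$ and $\ka(\chi+j)=k$. Each component of the character group is a copy of $\mathbb F^*$ containing positive integers, so on it $c$ is a non-zero Laurent polynomial over $\mathbb R$. Hence $\chi$ takes values in $\mathbb C$, and $k\in\mathbb C$, a contradiction.\epf

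\section{The case $Q>1$: the intersection array}
\begin{prop}\label{Sig}
We have $s>1$, $s^2\in\langle Q\rangle$ and $\Sigma=\{Q^{-n},\,-Q^{-n}/s: n\ge0\}$. If $-Q\notin\Omega$, then $C_0=C_1$ and $K_0=K_1=sC_0$. If $-Q\in\Omega$, then $s=Q$ and $K_i=QC_{i+1}$.
\end{prop}
\pf Let $\cT_\tau\subseteq W_\tau$ consist of $0$ and the tops of level $\tau$ of elements of $\cA$. Then $V\cT_\tau\subseteq\cT_{Q\tau}$, $\cT_\tau\cT_{\tau'}\subseteq\cT_{\tau\tau'}$, and $\cT_\tau=0$ for $\tau>1$. For small $\tau_0$, compute the dimension of $\cA\cap\bigoplus_{\tau\ge\tau_0}W_\tau$ by bottoms and, using Lemma \ref{cond}, by tops. This gives
\begin{equation}\label{count}
|\{t\in\Sigma:|t|\ge\tau_0\}|=\sum_{\tau\ge\tau_0}\dim\cT_\tau .
\end{equation}

Suppose $-Q\notin\Omega$. Then $C_i,K_i$ are constant and $V\rho^i=C_0(1-\rho)(1/\rho+s)(Q\rho)^i$. Let $\Sigma_0$ be the set in the statement. Since (\ref{asc}) vanishes for large $l$, we have $\Sigma\subseteq\Sigma_0$. As $\Sigma$ has a negative element, $\Sigma_0\subset G$. Applying powers of $V$ to small levels shows that $\rho^i\in\cT_{|\rho|}$ for all $\rho\in\Sigma_0$. So $\Sigma=\Sigma_0$ by (\ref{count}). Finally, $-1\notin\Sigma$ and $s^{-2}\in\Sigma$ give the claims on $s$.

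Suppose $-Q\in\Omega$. Then $C_1>C_0$ and every $W_\tau$ has dimension two. Each small $W_\tau$ is killed by a power of $V$, whose kernel has dimension two. So the levels form the single coset $\langle Q\rangle$, we have $\cL=\cL_0+V$, and $s=Q^e$ for an integer $e$. Here $e\ge1$, as otherwise Lemma \ref{cond} gives $-1\in\Sigma$. Thus $V$ has rank one on $W_{1/s}$ and $W_1$ and is injective on the other levels. Hence $\dim\cT_{Q^{-n}}=1$ for $0\le n<e$. The space $VW_{1/s}\subseteq\cA$ is spanned by a positive function $g$ with
\[g(1)/g(0)=QC_1/K_0,\qquad g(2)/g(1)=QC_0/K_1;\]
to see this, apply $V$ to an $f$ with $\Delta f(i)=0$ for odd $i$. If $e=1$, then $g\in\cT_1$ is constant, and the proposition follows. So assume $e\ge2$.

Let the real function $x$ span $\cT_{1/Q}$. Then $g$ is a multiple of $x^{e-1}$. Put $r=x(1)/x(0)$ and $r'=x(2)/x(1)$, so that $rr'=Q^{-2}$. For $1\le n\le e$, $Vx^n$ is a multiple of $x^{n-1}$. Comparing the values at $0$ and $1$ gives
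\begin{equation}\label{vdm}
C_0(r'^{-n}-1)+K_0(1-r^n)=Qr\big(C_1(r^{-n}-1)+K_1(1-r'^n)\big)\qquad(0\le n\le e).
\end{equation}
If $r=r'=\pm1/Q$, then the cases $n=1,2$ give $C_0=QrC_1=\pm C_1$, which is false. So $r\ne r'$.

As $c_i$ and $\ka_i$ are non-decreasing, $C_0/C_1$ and $K_0/K_1$ lie in $[1/Q,Q]$. The two ratios of $g$ above thus have product $Q^{2-2e}$ and quotient in $[Q^{-2},Q^2]$, so both are at most $Q^{2-e}$. If $e\ge4$, it follows that $1,r,r',1/r,1/r'$ are distinct, and (\ref{vdm}) contradicts the non-singularity of a Vandermonde matrix.

Let $e\in\{2,3\}$. We claim that $\cA$ has an element of bottom level $1/Q$. For $e=2$ take $g$. For $e=3$ take $\psi(\cL)g$, where $\psi$ is the characteristic polynomial of $\cL_0$ on $W_{Q^{-2}}$. As $\cL_0$ has bounded trace, the component of level $1/Q$ is $k((TV+VT)g+o(1))$. It is non-zero, because $g$ is strictly decreasing and so $Vg$ and $VTg$ are positive. This proves the claim. Hence $\Sigma$ meets the level $1/Q$, and so every level at most $1$. By (\ref{count}) it has exactly one element $t$ of level $Q^{1-e}$. Then $g$ is a multiple of the bottom of $F_t$, and hence, being fixed, of $t^i$. This gives $r^{e-1}=r'^{e-1}$, so $r=r'$, a contradiction.\epf

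Thus $G=\pm\langle Q\rangle$ or $G=\langle-\sqrt Q\rangle$. The next two results use integrality of eigenvalues and of multiplicities.

\begin{lemma}
$-1\notin\Omega$.
\end{lemma}
\pf Suppose $-1\in\Omega$. Then $G=\pm\langle Q\rangle$ and $\Omega\subseteq\{\pm Q,-1\}$. We first show that $\theta_t$ is an integer for small $t$.

For $t\in\Sigma$, the finite sum $\bar F_t=\sum_{l\ge0}((t-T)^{-1}V)^lt^i$ is an eigenfunction of $T+V$ with eigenvalue $t$. The operator $T+V$ has the form (\ref{chi}), with outer coefficients $\bar c(i)=C_iQ^i$ and $\bar b(i)=1-K_iQ^i$. Choose a real character $\chi$, of a parity for which $K_i$ is largest, with $\bar b(\chi)=0$. Then $\bar b(\chi-l)>0$ for $l\ge1$. Define positive weights of sum $1$ by $\pi_{l+1}/\pi_l=\bar c(\chi-l)/\bar b(\chi-l-1)=O(Q^{-l})$. Then $\langle f,f'\rangle=\sum_{l\ge0}\pi_l\,(ff')(\chi-l)$ is an inner product on the real elements of $\cR$. The operator $T+V$ is symmetric for it, so the $\bar F_t$ are orthogonal.

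Let $|t|=Q^{-n}$, and let $R$ be the automorphism of $\cR$ which multiplies each $W_{Q^{-j}}$ by $k^{-j}$. By (\ref{asc}), $R(k^nF_t)\to\bar F_t$ and $F_t(0)\to1$. In the expansion of $F_t^2$ in the $F_{t'}$, the coefficient of $1$ is $F_t(0)^2/m(\theta_t)$. Applying $k^{2n}R$ gives
\[k^{2n}/m(\theta_t)\to\|\bar F_t\|^2>0 .\]

Let $t=Q^{-n}$ be small. We claim that $\|\bar F_t\|<\|\bar F_{-t}\|$. If $-Q\notin\Omega$, then $\bar F_t$ is the monic orthogonal polynomial of degree $n$ in $Q^{-i}$, and has non-zero constant term. But $(-1)^i\bar F_{-t}$ is a monic polynomial of degree $n$ in $Q^{-i}$ without constant term, so it has larger norm. If $-Q\in\Omega$, then $\bar b(i)+\bar c(i+1)=1$, so $f=\Delta\bar F_t$ satisfies
\[tf(i)=\bar c(i)f(i-1)+\bar b(i+1)f(i+1).\]
This equation is invariant under $(t,f)\mapsto(-t,(-1)^if)$, and a solution is determined by its bottom. So $\Delta\bar F_{-t}=(-1)^i\frac{1+t}{1-t}\Delta\bar F_t$. Summation by parts gives $(1\mp t)\|\bar F_{\pm t}\|^2=\langle\bar b,(\Delta\bar F_{\pm t})^2\rangle$. Hence $\|\bar F_{-t}\|^2=\frac{1+t}{1-t}\|\bar F_t\|^2$, which proves the claim.

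So no other element of $\Theta$ has the multiplicity of $\theta_t$. Conjugate eigenvalues have equal multiplicities, so $\theta_t$ is an integer.

By Galois invariance, $Q^2$, $c^{[\pm1]}$ and $\ka^{[\pm1]}$ are rational. Let $t$ be a small even power of $Q$. By (\ref{act}), the eigenvalue $\theta_t$ of $\cL_0$ on $W_t$ satisfies
\[\big(\theta_t-kt-\omega_1(t)\big)\big(\theta_t+kt-\omega_1(-t)\big)=\omega_{-1}(t)\,\omega_{-1}(-t).\]
The second factor on the left tends to infinity and the first has bounded denominator. So the right side is zero for infinitely many $t$, a contradiction.\epf

It follows that
\begin{equation}\label{eig}
\theta_t=kt+(1-t)\big(c^{[1]}/t+\ka^{[1]}\big)\qquad(t\in\Sigma).
\end{equation}

\begin{prop}\label{three}
The algebra $\cA$ is spanned by the $t^i$ with $t\in\Sigma$, and one of the following holds:
\begin{itemize}
\item[\rm(a)] $\Omega=\{Q\}$ and $Q$ is an integer;
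\item[\rm(b)] $\Omega=\{b,b^2\}$ for an integer $b\le-2$, and $s=-b$;
\item[\rm(c)] $\Omega=\{b,b^2\}$ for an integer $b\le-2$, $s=-b^3$, and for some $p>0$ and $y\in\{0,1\}$,
\begin{equation}\label{exo}
c(i)=p(b^i-1)(b^i-y),\qquad\ka(i)=-b^2p(b^i-1)(b^{i+1}+b-1-y).
\end{equation}
\end{itemize}
\end{prop}
\pf Put $b=-\sqrt Q$. By what we have shown, $\Omega$ is $\{Q\}$, $\{\pm Q\}$ or $\{b,b^2\}$. It is closed under conjugation, so $Q$ is an integer in the first case and $b$ in the last. In the first two cases, and in the last if $s=-b$, the statement on $\cA$ follows from (\ref{act}), Lemma \ref{cond} and Proposition \ref{Sig}.

Let $\Omega=\{b,b^2\}$ and $s=-b^e$ with $e\ge3$ odd, and put $X=b^{-i}$. By Lemma \ref{cond}, $X^n\in\cA$ for $n\ge e-1$. Apply (\ref{act}) to $X^{e-1}$. As $b^{2-e}\notin\Sigma$, we get $\omega_b(b^{1-e})=0$ and $X^{e-3}\in\cA$. If $e\ge5$, the same argument gives $\omega_b(b^{3-e})=0$, which is one zero too many. So $e=3$ and $\cA$ is as stated. The relations $\ka^{[b]}=-b^2c^{[b]}$, $\ka^{[Q]}=-b^3c^{[Q]}$ and $c(0)=\ka(0)=0$ give (\ref{exo}) for some real $y$, and $y\ne-1$ since $c^{[b]}\ne0$.

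It remains to exclude $\Omega=\{\pm Q\}$ and to determine $y$. Regard $k$ as an indeterminate. On the span $U$ of the $t^i$ with $t\in\Sigma$ and $|t|\ge Q^{-2}$, the operator $\cL$ is triangular with entries in $\mathbb R[k]$. Let $F$ be a multiple of $F_{1/Q}$ with coprime coefficients in $\mathbb R[k]$. Let $\phi$ be the functional on $U$ with $\phi\cL=k\phi$ and $\phi(1)=1$. Then
\[\phi(F)=0,\qquad m(\theta_{1/Q})\,\phi(F^2)=F(0)^2 .\]
So $m(\theta_{1/Q})$ is a rational function of $k$. It is an integer for infinitely many integers $k$, so it is a polynomial.

Let $\chi$ be a real character with $c(\chi)=0$, put $k_0=\ka(\chi)$, and assume
\begin{equation}\label{reg}
k_0\ne c^{[1]}/t+\ka^{[1]}\qquad\text{for all }t\in\Sigma\text{ with }Q^{-2}\le|t|<1 .
\end{equation}
Specialize $k$ to $k_0$. By (\ref{eig}), $k_0$ is a simple eigenvalue on $U$, and $\phi$ has no pole there. By (\ref{chi}), $\phi$ becomes evaluation at $\chi$. So $F(\chi)=0$, then $\phi(F^2)=0$, and hence $F(0)=0$, while $F\ne0$.

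Let $\Omega=\{\pm Q\}$. Then $c(i)=C_iQ^i-C_0$ and $\ka(i)=C_{i+1}Q^{i+1}-QC_1$. Take the odd character $\chi$ with $Q\mapsto C_0/C_1$. Then $k_0=QC_0^2/C_1-QC_1<0$. Equality in (\ref{reg}) would mean $-1/t=QC_0/C_1$. But this number lies strictly between $1$ and $Q$, as $\ka_1>0$ and $C_1>C_0$. So $F(0)=0$ at $k=k_0$. Since $k_0\ne\ka(i)$ for all $i\ge0$, the recurrence gives $F=0$, a contradiction.

In (\ref{exo}) suppose $y\ne0$, and take the character $\chi$ with $b\mapsto y$. Then
\[k_0-b^nc^{[1]}-\ka^{[1]}=-pyb^2(b-1)(y+[n-2])\qquad(n=2,3,4).\]
If (\ref{reg}) holds, then a non-zero combination of $1$ and $X^2$ vanishes at $0$ and $\chi$, so $y^2=1$ and $y=1$. Otherwise $y=-1-b$, and $c_1=1$ gives $c_2=(b+1)(b^2+b+1)/(2b+1)$. Then $2b+1$ divides $3$, so $b=-2$, and again $y=1$.\epf

So far we have described $c_i$ and $\ka_i$ only for fixed $i$. To reach the whole array we adapt an idea of Terwilliger \cite{T}: a polynomial vanishing on all pairs of eigenvalues joined by a non-zero Krein parameter yields a recurrence for the standard sequence.

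\begin{lemma}\label{glob}
$c_i=c(i)$ and $\ka_i=\ka(i)$ for all $0\le i\le D$. In particular $k=\ka(D)$.
\end{lemma}
\pf Fix $t\in\Sigma$, and write $\mu_{\theta'}$ for $\mu_{u(\theta_t)u(\theta')}$. If $\mu_{\theta_{t'}}(\theta_{t''})\ne0$, then $|t''|\ge|tt'|$ by comparing bottoms, and $|t'|\ge|tt''|$ by symmetry. So $t''/t'$ lies in the finite set $E=\{\rho\in G:|t|\le|\rho|\le1/|t|\}$. Write (\ref{eig}) as $\theta_{t'}=A_1t'+A_0+A_{-1}/t'$. Then the real polynomial $\Phi(x,x')=\sum\Phi_{jl}x^jx'^l$ defined by
\[\Phi(x+A_0,x'+A_0)=\prod_{\rho\in E}\big((x'-\rho x)(x'-x/\rho)+A_1A_{-1}(\rho-1/\rho)^2\big)\]
vanishes at all these pairs $(\theta_{t'},\theta_{t''})$. By (\ref{H}), $\int\Phi(\theta',\theta'')^2d\mu_{\theta'}(\theta'')$ is a polynomial in $\theta'$ of bounded degree. It vanishes on the infinite set $\Theta$, hence identically. So $\Phi(\theta',\theta'')=0$ for all eigenvalues with $\mu_{\theta'}(\theta'')\ne0$.

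Equivalently, $\sum\Phi_{jl}L^l\,\mathrm{diag}(u(\theta_t))\,L^j=0$. With $n=\deg\Phi$, the $(i,i+n)$-entry gives $\sum_{j+l=n}\Phi_{jl}\,u_{i+l}(\theta_t)=0$ for $0\le i\le D-n$. This recurrence has fixed coefficients and $\Phi_{0n}=1$. The function $F_t$ satisfies it for fixed $i$, hence identically. So $u_i(\theta_t)=F_t(i)/F_t(0)$ for all $i\le D$.

Therefore $L$ and $\cL$ agree on $\cA$ at all $i\le D$. Applying both to $t^i$, for $t\in\Sigma\setminus\{1\}$, gives $(c_i-c(i))/t+\ka_i-\ka(i)=0$. Two values of $t$ finish the proof.\epf

\section{Proofs of Theorems 1.1 and 1.2}
{\bf Proof of Theorem \ref{main}:} The graphs with $k=2$ are odd polygons. If the theorem fails, the counterexamples therefore contain a sequence as in Section 3. We show that almost all its members are in the list. If $Q\le1$, this follows from Propositions \ref{odd} and \ref{ham}. Let $Q>1$. By Lemma \ref{glob}, $c_i=c(i)$ and $b_i=\ka(D)-\ka(i)$. By Proposition \ref{Sig}, $\tm$ has limit $-1/s$, so $s\le1/\alpha$. We go through the cases of Proposition \ref{three}.

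In case (a) put $b=Q$. Then $c(i)=[i]$ and $\ka(i)=s[i]$, where $s=\ka_1>1$ and $s^2$ is a power of $b$. This is case 2.

In case (b), $c$ and $\ka$ are quadratic in $[i]$. Since $c(0)=0$ and $c(1)=1$, we have $c(i)=[i](1+\alpha'[i-1])$ for some $\alpha'$. The coefficient of $[i]^2$ in $\ka$ is $s\alpha'/b=-\alpha'$. So $b_i=([D]-[i])(\beta-\alpha'[i])$ for some $\beta$. This is case 3.

In case (c) with $y=0$ we have $p=1/(b(b-1))$, and (\ref{exo}) gives case 4.

Finally suppose $y=1$. Then $b\le-3$, since $b=-2$ would give $\ka_1=0$. Put $g=2-b$; then $g$ and $|b|$ are multiplicatively independent. Up to sign and a power of $b$, the integer $k_D$ equals
\[\prod_{l=1}^D\frac{b^{D+1}+b^l-2}{b^l-1}.\]
Let $\pi$ be an odd prime dividing $b^D-1$, let $d$ be the order of $b$ modulo $\pi$, and let $\pi^v$ exactly divide $b^d-1$. The denominator is divisible by $\pi^{vD/d}$. The factors of the numerator are congruent to $b^l-g$ modulo $\pi^v$, and at most $D/d$ of them are divisible by $\pi$. So one of them is divisible by $\pi^v$, and $g^d\equiv1\pmod{\pi^v}$. Lifting the exponent shows that the odd part of $b^D-1$ divides $g^D-1$. The $2$-part of $b^D-1$ is $O(D)$, so this contradicts Theorem \ref{gcd} with $n=2D$.

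The last sentence of the theorem holds because case 4 requires $\alpha\le1/8$ and the graphs in cases 1--3 are $Q$-polynomial \cite[Chapter 8]{bcn}.\epf

\noindent{\bf Proof of Theorem \ref{val}:} Otherwise there is a sequence as in Section 3 with $k\alpha^{2D}\to\infty$. If $Q\le1$, then $k=O(D)$ by Propositions \ref{odd} and \ref{ham}, as $a_1$ is bounded. If $Q>1$, then $k=\ka(D)=O(Q^D)$ and $Q\le s^2\le\alpha^{-2}$. In both cases $k\alpha^{2D}$ is bounded, a contradiction.\epf

\section{Open problems}
\begin{enumerate}
\item Decide whether there is a graph with $D\ge3$ having an intersection array as in case 4 of Theorem \ref{main}. If for each $b$ there are only finitely many, then the $Q$-polynomial conclusion holds for every $\alpha$.
\item Give an explicit bound, in terms of $\alpha$, on the diameter of the exceptions in Theorem \ref{main}.
\end{enumerate}

\end{document}
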